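\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\backslash}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\simi}{\operatorname{sim}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Fr}{\operatorname{Fr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
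\numberwithin{equation}{section}

\begin{document}
\title[Jacquet's conjecture for inseparable algebras]{Jacquet's conjecture for
inseparable cubic algebras and the symmetric cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semisimple cubic algebra $E$ over a number field, Prasad and
Schulze-Pillot showed that the periods of a cusp form on $GL_2(\A_E)$ detect the
central value of an $L$-function of degree eight. We prove their criterion,
together with an exact formula, for every semisimple cubic algebra over a
function field, separable or not. For inseparable algebras the $L$-function
changes: it is the symmetric cube in characteristic three, and the $L$-function
of $GL_2\times\Sym^2$ in characteristic two. In particular, the central symmetric
cube value of an unramified cusp form in characteristic three is computed by
summing the form over Frobenius pull-backs. We deduce that invariant linear forms
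for inseparable local algebras are governed by the corresponding root numbers.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a global field and let $E$ be a commutative semisimple $F$-algebra of
dimension three, so that $E$ is a sum of $c\le3$ fields. Over a number field $E$
is \'etale. Over a function field of characteristic $p$ one has $[F^{1/p}:F]=p$,
and there are exactly two further possibilities:
\begin{equation}\label{insep}
p=3,\quad E=F^{1/3};\qquad\qquad p=2,\quad E=F\oplus F^{1/2}.
\end{equation}

Let $\Pi$ be a unitary cuspidal automorphic representation of $GL_2(\A_E)$ whose
central character is trivial on $\A^\times=\A_F^\times$. For a quaternion algebra
$D$ over $F$ we write $\Pi^D$ for the Jacquet--Langlands transfer of $\Pi$ to
$(D\otimes\A_E)^\times$, with $\Pi^D=0$ if there is none, and we put
$$\cP(f)=\int_{\A^\times D^\times(F)\bs D^\times(\A)}f(h)\,dh\qquad(f\in\Pi^D).$$
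Over number fields this period is well understood. Jacquet conjectured, and Harris
and Kudla proved \cite{HK}, that for $E=F^3$ it is nonzero for some $D$ exactly
when the triple product $L$-function is nonzero at its centre. Prasad and
Schulze-Pillot \cite[Theorem 1.1]{PSP} proved the same for all $E$, and Ichino
\cite{I} turned their criterion into an identity. Over function fields, Wei
\cite{Wei} has an explicit triple product formula for newforms of Drinfeld type.
All these works concern \'etale algebras. In the cases \eqref{insep} the
$F$-group with points $GL_2(E)$ is not reductive, so the usual conjectures on
periods do not apply.

We define $L_3(s,\Pi)=\prod_vL(s,\rho_v)$ as follows. If $E$ is \'etale, $\rho_v$
is the eight-dimensional tensor induction of the Langlands parameter of $\Pi_v$,
as in \cite{P,PSP}. In the cases \eqref{insep} we use that a purely inseparable
extension does not change the Weil group. The parameter of $\Pi_v$ is then a
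representation $\sigma_v$, or a pair $(\sigma_{1,v},\sigma_{2,v})$, of the
Weil--Deligne group of $F_v$, and we put
\begin{equation}\label{rho}
\rho_v=\Sym^3\sigma_v\quad(p=3),\qquad\qquad
\rho_v=\sigma_{1,v}\otimes\Sym^2\sigma_{2,v}\quad(p=2).
\end{equation}
These two representations are symplectic, and we write $\epsilon_3(\Pi_v)=\pm1$
for their root numbers. With this definition the theorem of Prasad and
Schulze-Pillot holds with no condition on the characteristic or on separability.

\begin{theorem}\label{main}
Let $F$ be any global field and $E$ any semisimple cubic algebra over $F$. Then
$L_3(\frac12,\Pi)\ne0$ if and only if $\cP$ is nonzero on $\Pi^D$ for some
quaternion algebra $D$ over $F$.
\end{theorem}

The number field case is \cite{PSP}, and we prove the rest in a more precise form.
Take $\cP$ and the Petersson product with respect to Tamagawa measures. Write
$dh=C\prod_vdh_v$, where $dh_v$ gives volume $1$ to $PGL_2(\cO_v)$ whenever $D_v$
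is split. For $0\ne f_v\in\Pi^D_v$ put
$$I_v(f_v)=\frac{\zeta_{F_v}(2)}{\zeta_{E_v}(2)}\,
\frac{L(1,\Pi_v,\Ad)}{L_3(\frac12,\Pi_v)}
\int_{F_v^\times\bs D_v^\times}\frac{\langle hf_v,f_v\rangle}{\langle f_v,f_v\rangle}\,dh_v .$$

\begin{theorem}\label{formula}
Let $F$ be a function field. For $0\neq f=\otimes f_v\in\Pi^D$ almost all
$I_v(f_v)$ equal $1$, and
$$\frac{|\cP(f)|^2}{\langle f,f\rangle}=\frac{C}{2^c}\,
\frac{\zeta_E(2)}{\zeta_F(2)}\,\frac{L_3(\frac12,\Pi)}{L(1,\Pi,\Ad)}\prod_vI_v(f_v).$$
The period is nonzero for at most one $D$. In the cases \eqref{insep}, that $D$
is ramified exactly at the places where $\epsilon_3(\Pi_v)=-1$.
\end{theorem}

For unramified forms in characteristic three this is an identity between finite
sums. We write $\Bun(X)$ for the set of isomorphism classes of $PGL_2$-bundles on
a curve $X$.

\begin{corollary}\label{frob}
Let $X$ be a smooth projective geometrically connected curve over a finite field
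of characteristic $3$, and $\Fr:X\to X'$ the relative Frobenius. If $f$ is a
cuspidal Hecke eigenfunction on $\Bun(X)$ generating $\Pi$, then
$$\Bigl|\sum_{\cE\in\Bun(X')}\frac{f(\Fr^*\cE)}{|\Aut\cE|}\Bigr|^2
=\frac{L(\frac12,\Pi,\Sym^3)}{2\,L(1,\Pi,\Ad)}
\sum_{\cE\in\Bun(X)}\frac{|f(\cE)|^2}{|\Aut\cE|}.$$
\end{corollary}

The split triple product formula gives only
$L(\frac12,\Pi,\Sym^3)L(\frac12,\Pi)^2$, and so says nothing about the symmetric
cube when $L(\frac12,\Pi)=0$. Over number fields containing the cube roots of
unity, Ginzburg, Jiang and Rallis \cite{GJR} related the symmetric cube to an
integral against two cubic theta functions, and Cai, Fan and She \cite{CFS}
conjectured an exact formula for that integral. No covering group enters
Corollary \ref{frob}.

The plan of the proof, carried out in Section 2, is that of Harris--Kudla and
Ichino. The new points are that Garrett's integral can be formed and unfolded
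without a trace form, and that for inseparable $E$ it represents \eqref{rho}. The
argument treats \'etale algebras at the same time. It also needs the Siegel--Weil
formula at the centre and an explicit form of Shimizu's lifting, both including
characteristic two; Xiong's Siegel--Weil formula \cite{X}, for instance, assumes
odd characteristic. We prove what is needed in Sections 3 and 4. Section 5
contains a local theorem on root numbers, from which the last assertion of Theorem
\ref{formula} follows. Cubic algebras with nilpotent elements are not treated.

\section{Proof of the period formula}

From now on $F$ is a function field. Cusp forms then have compact support modulo
the centre and the rational points, and the local components of unitary cuspidal
representations of $GL_2$ are tempered, by a theorem of Drinfeld (see
\cite[Th\'eor\`eme VI.10]{L}). In particular the local factors of $L_3$ are finite
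and nonzero at $\frac12$. The reduced norm $\nu$ of a quaternion algebra is
surjective, both locally and globally.

Fix a linear form $\lambda:E\to F$ which is nonzero on each field in $E$, so that
the pairing $\lambda(xy)$ is nondegenerate. Fix a basis $e_1=1,e_2,e_3$ of $E$,
with dual basis $e_i^*$, and a nontrivial character $\psi$ of $\A/F$. On $\A_E$ we
use the character $\psi\circ\lambda$. In local statements $k=F_v$ and
$K=E\otimes k$, the symbols $\cO,\varpi,q$ have their usual meaning for $k$, and
$|y|_K=|N_{K/k}y|$. We put
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
m(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
and $N=\{n(b)\}$. Whittaker functions $W$ of $\Pi$ satisfy
$W(n(b)g)=\psi(-\lambda(b))W(g)$.

Additive measures are self-dual, and $d^\times y=dy/|y|$. On a quaternion algebra
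$B$ we put $d^\times x=dx/|\nu x|^2=d^1x\,d^\times\nu$. The resulting measures on
the norm one group $B^1$ and on $PB^\times$ multiply to the Tamagawa measures, of
total mass $1$ and $2$. We write $[H]$ for $H(F)\bs H(\A)$.

\medskip
Give $E^2$ (row vectors) the symplectic form $\lambda(\det(x,y))$. This embeds
$$\G(F)=\{g\in GL_2(E)\mid\det g\in F^\times\}$$
in $GSp_6(F)$, with similitude factor $\simi g=\det g$. Let $Z$ be the centre of
$GSp_6$. On $\G=SL_2(E)\rtimes\mathbb G_m$ we use the product measure. Then
$Z(\A)\G(F)\bs\G(\A)$ has mass $2$, since $\det$ doubles degrees on $Z(\A)$.

Let $P$ be the stabiliser of the Lagrangian $\Lambda_0=0\oplus E$. Let $I(s)$ be
the space of smooth functions on $GSp_6$, local or adelic, with
$$\Phi(pg)=\bigl(|\simi p|^{3/2}\,|\det(p|\Lambda_0)|^{-1}\bigr)^{2s+2}\Phi(g)\qquad(p\in P).$$
For $f\in\Pi$ and a section $\Phi_s$ we form, as in \cite{G,PSR},
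$$Z(s)=\int_{Z(\A)\G(F)\bs\G(\A)}\Eis(g,\Phi_s)f(g)\,dg,\qquad
\Eis(g,\Phi_s)=\sum_{\gamma\in P(F)\bs GSp_6(F)}\Phi_s(\gamma g).$$
Let $\delta\in Sp_6(F)$ act as $w$ on the plane spanned by $(1,0)$ and $(0,e_1^*)$,
and trivially on its orthogonal complement. Then $\Lambda_0\delta=F\oplus\ker\lambda$.
Put $U=\{n(b)\mid\lambda(b)=0\}$. The next lemma holds equally over $k$.

\begin{lemma}\label{orbits}
The Lagrangians $\Lambda$ with $E\Lambda=E^2$ form the $\G(F)$-orbit of
$\Lambda_0\delta$, whose stabiliser is $Z(F)a(F^\times)U(F)$. Every other
Lagrangian is fixed pointwise by the unipotent radical of a Borel subgroup of
$SL_2(E_i)$, for one of the fields $E_i$ in $E$, and this radical is normal in its
stabiliser.
\end{lemma}

\begin{proof}
If $E\Lambda\ne E^2$, then $\Lambda$ contains the nonzero $E$-module
$(E\Lambda)^\perp$, hence an $E_i$-line $\ell$. For given $i$ this line is unique,
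since $E_i^2$ is not isotropic. The unipotent radical attached to $\ell$ fixes
$\ell^\perp\supset\Lambda$ pointwise.

Suppose $E\Lambda=E^2$. The map $\det:\bigwedge^2\Lambda\to\ker\lambda$ has a kernel
for reasons of dimension, so $\Lambda$ has a basis $l_1,l_2,l_3$ with
$\det(l_2,l_3)=0$. The elements $u_j=\det(l_1,l_j)$, $j=2,3$, then generate the
unit ideal. Using $SL_2(E)$ we may assume $l_1=(1,0)$ and $l_j=(x_j,u_j)$. From
$x_2u_3=x_3u_2$ we get $x_j=xu_j$ for some $x\in E$, and a lower unipotent matrix
makes $x=0$. Thus $\Lambda=F\oplus\ker\lambda$.

Conversely $\ker\lambda$ generates the unit ideal, because its annihilator is an
ideal contained in $(\ker\lambda)^\perp=F$. An element stabilising
$F\oplus\ker\lambda$ preserves $0\oplus\ker\lambda$, the only plane in it on which
$\det$ vanishes, and so is upper triangular. Its lower diagonal entry preserves
$\ker\lambda$ and hence lies in $F$, and its first row lies in
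$F\oplus\ker\lambda$.
\end{proof}

By cuspidality only the orbit of $\Lambda_0\delta$ contributes to $Z(s)$. Also
$\int_{[U]}f(ug)du=\sum_{t\in F^\times}W(a(t)g)$. For factorisable data and large
$\re s$ we obtain $Z(s)=\prod_vZ_v(W_v,\Phi_{s,v})$, where
$$Z_v(W,\Phi_s)=\int_{Z(k)U(k)\bs\G(k)}\Phi_s(\delta g)W(g)\,dg.$$
We call the local data \emph{standard} if $K$ is unramified or inseparable, $\psi$
has conductor $\cO$, both $(e_i)$ and $(e_i^*)$ are bases of $\cO_K$, and $W$ and
$\Phi_s$ are spherical with value $1$ at the identity. Put
$\xi(s)=\zeta_F(2s+2)\zeta_F(4s+2)$, with local factors $\xi_v(s)$.

\begin{lemma}\label{zeta}
The integral $Z_v$ converges absolutely for $\re s>-\frac12$, and it is not
identically zero at $s=0$. For standard data it equals
$\zeta_K(2)^{-1}\xi_v(s)^{-1}L_3(s+\frac12,\Pi_v)$.
\end{lemma}

\begin{proof}
Modulo $Z(k)$ and $\G(\cO)$ we can write $g=n(b)\diag(t,t')$ with
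$t\in\cO_K\setminus\varpi\cO_K$ and $t'=t^{-1}\varpi^{-n}$. Put $y=t^2\varpi^n$. For
standard data
$$\Phi_s(\delta g)=\Bigl(|\det g|^{3/2}\big/
\|(t,bt')\wedge(0,e_2^*t')\wedge(0,e_3^*t')\|\Bigr)^{2s+2},$$
with the sup norm defined by $\cO_K^2$. Since
$x\wedge e_2^*t'\wedge e_3^*t'=N_{K/k}(t')\lambda(x/t')\,e_1^*\wedge e_2^*\wedge e_3^*$,
this gives
\begin{equation}\label{phi}
\Phi_s(\delta g)=|y|_K^{s+1}\max(q^{-n},|\lambda(b)|)^{-2s-2}.
\end{equation}
For arbitrary data $|\Phi_s(\delta g)|$ is bounded by a constant times the absolute
value of \eqref{phi}. By temperedness $W(g)=O(|y|_K^r)$ for every $r<\frac12$, and
$W(g)=0$ for $n\ll0$. Write $|t|_K=q^{-d(t)}$. The measure is
$|y|_K^{-1}d\lambda(b)$ times a multiple of the counting measure on the pairs
$(t\cO_K^\times,n)$. For $\re s>-\frac12$ the integral is therefore dominated by
$$\sum_{t,\;n\ge n_0}q^{-(2d(t)+3n)(\re s+r)+n(2\re s+1)},$$
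which converges when $r$ is close to $\frac12$.

By Lemma \ref{orbits} the set $P\delta\G(k)$ is open. So we can take $\Phi_0$
supported on $P\delta J$ and equal to $1$ on $\delta J$, where $J$ is a compact open
subgroup of $\G(k)$ fixing $W$. Then $Z_v$ is a positive multiple of
$\int_{k^\times}W(a(t))|t|^{-1}d^\times t$. This can be made nonzero, as the
Kirillov model contains $C_c^\infty(K^\times)$.

Now take standard data and put $X=q^{-s-1/2}$. The image of $\G(\cO)$ has volume
$\zeta_K(2)^{-1}$, and
$$\int_k\max(q^{-n},|b|)^{-2s-2}\psi(-b)\,db=\zeta_k(2s+2)^{-1}\sum_{0\le j\le n}X^{-2j}.$$
Hence $Z_v=\zeta_K(2)^{-1}\zeta_k(2s+2)^{-1}R$ with
$$R=\sum_t\sum_{0\le j\le n}X^{2d(t)+3n-2j}\,|y|_K^{-1/2}\,W(\diag(t,t')),$$
and we have to show that $R=(1-X^4)L_3(s+\frac12,\Pi_v)$.

Write $n-j=2m+i$ with $i\in\{0,1\}$, and replace $(t,n)$ by $(t\varpi^m,n-2m)$.
Then $t$ runs over all integral elements of $K^\times/\cO_K^\times$, and the
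exponent of $X$ becomes $2d(t)+n+2i$ with $0\le i\le\min(1,n)$. Let the fields in
$K$ have ramification indices $r_l$ and residue degrees $f_l$, and let
$(\alpha_l,\beta_l)$ be the Satake parameters. Inserting the usual formula for the
spherical Whittaker function and summing the geometric series gives
\begin{equation}\label{R}
R=\sum\frac{1+X^3\Gamma}{1-X\Gamma}\prod_l
\frac1{(1-\beta_l/\alpha_l)(1-X^{2f_l}\alpha_l/\beta_l)},\qquad
\Gamma=\prod_l\alpha_l^{r_l}.
\end{equation}
The sum is over all ways of interchanging $\alpha_l$ and $\beta_l$, and
$\prod(\alpha_l\beta_l)^{r_l}=1$. We regard \eqref{R} as an identity of rational
functions. Its derivation is the same over a $p$-adic field, so for unramified $K$
the required evaluation is \cite[Theorem 3.1]{PSR}.

Let $K=k^{1/3}$ and $z=\alpha^2\beta$. Then $\alpha/\beta=z^2$ and $\Gamma=z^3$, and
$\rho_v$ has eigenvalues $z^{\pm1},z^{\pm3}$. We have
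$$R=\sum_{z\leftrightarrow z^{-1}}\frac{z\,(1-Xz+X^2z^2)}{(z-z^{-1})(1-Xz)(1-Xz^3)}.$$
The product $z(1-Xz+X^2z^2)(1-Xz^{-1})(1-Xz^{-3})$ equals $z+X^4z^{-1}$ plus terms
invariant under $z\mapsto z^{-1}$. Passing to a common denominator gives the claim.

Let $K=k\oplus k^{1/2}$, $z=\alpha_1\alpha_2\beta_2$ and $u=\alpha_2/\beta_2$. Then
$\alpha_1/\beta_1=z^2$ and $\Gamma=zu$. With $p(x)=(1-xu)(1-x)(1-x/u)$, the local
factor is $p(Xz)^{-1}p(X/z)^{-1}$. The claim follows by applying in turn the two
identities
\begin{align*}
\sum_{u\leftrightarrow u^{-1}}\frac{1+X^3zu}{(1-Xzu)(1-u^{-1})(1-X^2u)}
&=\frac{(1-X^4)(1-X^2z^2)(1-X^3z)}{p(Xz)\,p(X^2)},\\
\sum_{z\leftrightarrow z^{-1}}\frac{1-X^3z}{(1-z^{-2})\,p(Xz)}
&=\frac{p(X^2)}{p(Xz)\,p(X/z)},
\end{align*}
which are checked in the same way by clearing denominators.
\end{proof}

If the data are standard outside a finite set $S$, we therefore have
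\begin{equation}\label{euler}
Z(s)=\frac{L_3^S(s+\frac12,\Pi)}{\zeta_E^S(2)\,\xi^S(s)}\prod_{v\in S}Z_v(W_v,\Phi_{s,v}).
\end{equation}

We turn to theta functions. Let $D$ be a quaternion algebra over $k$, with
$\epsilon(D)=1$ if it is split and $-1$ otherwise, and put $D_K=D\otimes K$. For
$x=\sum x_i\otimes e_i\in D_K$ let
$$Q(x)=\sum_i\nu(x_i)e_i^2+\sum_{i<j}\tr(x_i\bar x_j)e_ie_j\ \in\ \Sym^2_kK.$$
This is a ternary quadratic form. We call such a form \emph{nonsingular} if its
half-discriminant $\disc$ is nonzero. The unipotent radical $N_P$ of $P$ is the
space of symmetric bilinear forms $b$ on $K$, which is dual to $\Sym^2_kK$. The
Weil representation $\Omega$ of $Sp_6(k)$ on $\cS(D_K)$ satisfies
\begin{gather*}
\Omega(n(b))\varphi(x)=\psi(\langle b,Q(x)\rangle)\varphi(x),\qquad
\Omega(m(t))\varphi(x)=|\det t|^2\varphi(xt),\\
\Omega(w)\varphi(x)=\epsilon(D)\int_{D_K}\varphi(y)\,\psi(\lambda(\tr x\bar y))\,dy
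\end{gather*}
for $b\in N_P$ and $t\in GL_k(K)$. The element $\delta$ acts by $\epsilon(D)$ times
the Fourier transform in $x_1$.

This is valid in characteristic two as well. Indeed, choose a bilinear form on $D$
whose restriction to the diagonal is $\nu$. Its tensor product with the symplectic
form is an $Sp_6$-invariant cocycle defining the Heisenberg group, and so yields a
projective representation of $Sp_6(k)$. It lifts to a linear representation on a
long root $SL_2$ by \cite[Proposition 1.3]{JL}, hence on $Sp_6(k)$ by \cite{M}.

For $g\in GSp_6(k)$ and $h=(h_1,h_2)\in D^\times\times D^\times$ with
$\nu(h_1)/\nu(h_2)=\simi g=t$, put
$$\Omega(g,h)\varphi(x)=|t|_K^{-1}\bigl(\Omega(\diag(1,t^{-1})g)\varphi\bigr)(h_1^{-1}xh_2).$$
The same formula is used for $g\in GL_2(K)$ and $h_i\in D_K^\times$, with
$t=\det g$. The function $\Phi_\varphi(g)=\Omega(g,h)\varphi(0)$ lies in $I(0)$.
The standard $\varphi$ is the characteristic function of $M_2(\cO_K)$. Globally we
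put $\theta(g,h)=\sum_{x\in D\otimes E}\Omega(g,h)\varphi(x)$. The pairs with
$\nu(h_1)=\nu(h_2)$, modulo scalars, form the group $SO(D)\cong D^1\rtimes PD^\times$,
which has Tamagawa number $2$.

Call $\varphi$ \emph{regular} if $Q$ is nonsingular on its support, and let
$\cS'(D_K)$ be the span of the $Sp_6(k)$-translates of regular functions. The
following is proved in Section 3.

\begin{proposition}\label{SW}
{\rm(a)} Locally, $I(0)$ is spanned by the $\Phi_\varphi$ with
$\varphi\in\cS'(D_K)$, as $D$ runs over the two quaternion algebras.

{\rm(b)} For each $v$ let $D_v$ be a quaternion algebra over $F_v$ and
$\varphi_v\in\cS(D_v\otimes E)$, split and standard for almost all $v$. Assume that
$\varphi_{v_0}\in\cS'$ for some $v_0$. Then $\otimes\Phi_{\varphi_v}$ extends to a
holomorphic factorisable section $\Phi_s$, flat away from $v_0$, such that
$\Eis(g,\Phi_s)$ is meromorphic and is holomorphic at $s=0$. If the $D_v$ are the
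completions of an algebra $D$ over $F$, then
$$\Eis(g,\Phi_0)=\int_{[SO(D)]}\theta(g,h'h)\,dh',$$
and the integrand has compact support, locally uniformly in $g$. Otherwise
$\Eis(g,\Phi_0)=0$.
\end{proposition}

Let $\pi$ be an irreducible tempered representation of $GL_2(K)$, and $\tau=\pi^D$
its transfer to $D_K^\times$, possibly zero. For a Whittaker function $W$ of $\pi$
define
$$A(W,\varphi)=\int_{D_K^\times}W(a(\nu x))\,\varphi(x)\,\tau(x/\nu x)\,|\nu x|_K\,d^\times x .$$
This converges by comparison with a Godement--Jacquet integral, and it is an
operator of finite rank in $\tau\otimes\bar\tau$. Every element of
$\tau\otimes\bar\tau$ arises in this way: take $\varphi\in C_c^\infty(D_K^\times)$
and $W(a(\nu x))=1$ on its support. Let $e^\circ$ denote the projection onto the
spherical line. The following is proved in Section 4.

\begin{proposition}\label{Sh}
{\rm(a)} For $h\in D_K^\times$ and $g\in GL_2(K)$ with $\det g=\nu(h)$,
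$$\tr\bigl(\tau(h)A(W,\varphi)\bigr)=\int_{N\bs SL_2(K)}W(g_1g)\,\Omega(g_1g,(h,1))\varphi(1)\,dg_1 .$$
For standard data $A(W,\varphi)=\zeta_K(2)^{-2}L(1,\pi,\Ad)\,e^\circ$.

{\rm(b)} Let $D$ be defined over $F$, and let $f\in\Pi$ and $\varphi$ be
factorisable, and standard outside $S$. Then
$\theta_f(h)=\int_{SL_2(E)\bs SL_2(\A_E)}\theta(g_1g,h)f(g_1g)\,dg_1$ lies in
$\Pi^D\otimes\overline{\Pi^D}$, and it is the kernel of the operator
$$2^c\,\frac{L^S(1,\Pi,\Ad)}{\zeta^S_E(2)^2}\
\bigotimes_{v\in S}A(W_v,\varphi_v)\otimes\bigotimes_{v\notin S}e_v^\circ .$$
\end{proposition}

Suppose that the central character of $\pi$ is trivial on $k^\times$. For
$A\in\tau\otimes\bar\tau$ put
$$\cI^D(A)=\int_{k^\times\bs D^\times}\tr(\tau(h)A)\,dh.$$
In characteristic zero the next lemma is due to Ichino \cite{I}.

\begin{lemma}\label{local}
The integral $\cI^D$ converges absolutely, and
$$Z_v(W,\Phi_\varphi)=\epsilon(D)\,\cI^D(A(W,\varphi)).$$
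\end{lemma}

\begin{proof}
We have $\Phi_\varphi(\delta g)=\epsilon(D)\int_D\Omega(g,(h,1))\varphi(x)\,dx$. For
$\varphi'\in\cS(D)$ the function $b\mapsto\int_D\varphi'(x)\psi(b\nu x)dx$ is
$O(|b|^{-2})$. So integration over $U\bs N\cong k$ and Fourier inversion give
$$Z_v(W,\Phi_\varphi)=\epsilon(D)\int_{ZN\bs\G}W(g)\int_{\nu(h)=\det g}\Omega(g,(h,1))\varphi(1)\,d^1h\,dg.$$
If we integrate over $g$ first, Proposition \ref{Sh}(a) gives the result.

It remains to check absolute convergence. For $g=\diag(t,t')$ we have
$\Omega(g,(h,1))\varphi(1)=|t/t'|_K\,\varphi(th^{-1})$. For fixed $h$ the integral
over $g$ is thus bounded by a finite sum of terms
$\int_{K^\times}|t^2/\nu(h)|_K^r\,|\varphi'(th^{-1})|\,d^\times t$, with any
$r<\frac12$. This suffices if $D$ is a division algebra. If $D$ is split and
$h^{-1}$ lies in the double coset of $a(y)$, $|y|\le1$, the bound is $O(|y|^{3r})$,
while the double coset has volume $O(|y|^{-1})$.
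\end{proof}

Combining Lemmas \ref{zeta} and \ref{local} with Proposition \ref{SW}(a), we find:
\begin{equation}\label{exists}
\cI^D(A(W,\varphi))\ne0\quad\text{for some $D$, some $W$ and some }\varphi\in\cS'(D_K).
\end{equation}
If $\pi$ is unramified, this $D$ is split. For $K$ contains a field of odd degree
as a summand, and over that field a division algebra stays one, so that its $\tau$
is zero.

For standard data the same lemmas and Proposition \ref{Sh}(a) give
$$\cI^D(e^\circ)=\frac{\zeta_K(2)\,L_3(\frac12,\pi)}{\zeta_k(2)^2\,L(1,\pi,\Ad)}.$$
Here $PGL_2(\cO)$ has volume $\zeta_k(2)^{-1}$, so $I_v(f_v)=1$ for spherical $f_v$.
As $I_v$ does not depend on $\psi$, $\lambda$ or the $e_i$, this holds whenever
$D_v$ is split, $f_v$ is spherical and $K$ is unramified or inseparable.

\begin{lemma}\label{one}
If $\pi$ is unramified and tempered, its space of $GL_2(k)$-invariant linear forms
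has dimension at most one.
\end{lemma}

\begin{proof}
The representation $\pi$ is unitarily induced, so it is the space of sections of a
line bundle on $\mathbb P^1(K)$. The points of $\mathbb P^1(K)$ defined over no
proper subalgebra form an open set on which $PGL_2(k)$ acts simply transitively.
This is clear for $K=k^3$. For $K=k\oplus K'$ it says that the affine group acts
simply transitively on $K'\setminus k$. If $K$ is a field and $z,z'\notin k$, it
holds because $1,z,z',zz'$ are linearly dependent and $1,z,z^2$ are not.

The remaining orbits are finite in number. Their stabilisers are conjugate to the
Borel subgroup or to the diagonal torus, and $a(y)$ acts on the fibre with absolute
value $|y|^{3/2}$ or $|y|^{\pm1/2}$ respectively. An invariant form supported there
would require $|y|$ or $1$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{formula}.}
Let $D$ be given with $\Pi^D\ne0$. Take $S$ large, containing a place $v_0$ where
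$\Pi$ is unramified and $D$ is split, and take $\varphi_{v_0}\in\cS'$. By
Proposition \ref{SW}(b) we have the seesaw identity
$$Z(0)=\int_{[PD^\times\times PD^\times]}\theta_f(h_1,h_2)\,dh_1\,dh_2 .$$
Indeed, both sides are the integral of the compactly supported function
$\theta(g,h)f(g)$ over the automorphic quotient of the group of pairs $(g,h)$
modulo its centre, for the invariant measure of mass $4$.

For $A=\otimes_{v\in S}A_v\otimes\bigotimes_{v\notin S}e_v^\circ$ let $\cP(A)$ be
the integral of the kernel of $A$ over $[PD^\times\times PD^\times]$. By
\eqref{euler}, Lemma \ref{local}, Proposition \ref{Sh}(b) and
$\prod\epsilon(D_v)=1$, the seesaw identity reads
\begin{equation}\label{PA}
\cP(A)=\frac{\zeta_E^S(2)\,L_3^S(\frac12,\Pi)}{2^c\,\zeta_F^S(2)^2\,L^S(1,\Pi,\Ad)}
\prod_{v\in S}\cI^{D_v}(A_v).
\end{equation}
(That $L_3$ has no pole at $\frac12$ follows from \eqref{euler} and the choice of
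data in the next paragraph.) So far $A_{v_0}$ is restricted to the operators
$A(W,\varphi)$ with $\varphi\in\cS'$. By Lemma \ref{one}, both sides of \eqref{PA}
are multiples of $\cI^{D_{v_0}}$ as functions of $A_{v_0}$, and by \eqref{exists}
this form is nonzero on those operators. Hence \eqref{PA} holds for all $A$. Taking
for $A$ the projection onto the line through a pure tensor of $\Pi^D$ gives the
formula of Theorem \ref{formula}. In particular a nonzero period forces
$L_3(\frac12,\Pi)\ne0$.

Conversely, choose for every $v$ any $D_v$ with $\cI^{D_v}\ne0$. By \eqref{exists}
this is possible, and there are data with $\varphi_{v_0}\in\cS'$ for which all
$Z_v$, $v\in S$, are nonzero at $s=0$. If $L_3(\frac12,\Pi)\neq0$, then $Z(0)\ne0$
by \eqref{euler}. By Proposition \ref{SW}(b) the $D_v$ come from a global algebra
$D$. We have $\Pi^D\neq0$ because all the local transfers are nonzero, and
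\eqref{PA} shows that $\cP\ne0$. Changing a single $D_v$ gives a family which is
not global, so at each place there was only one choice. Thus $D$ is unique. Its
ramification is determined at the end of Section 5. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{frob}.} Let $E$ and $F=E^3$ be the function
fields of $X$ and $X'$, and take $D$ split. Under the adelic description of bundles,
$\Fr^*$ is induced by the inclusion $PGL_2(\A_F)\subset PGL_2(\A_E)$. The fields $E$
and $F$ are isomorphic, so they have the same zeta function and the same constant
$C$. Thus $\cP(f)$ and $\langle f,f\rangle$ are $C$ times the two sums in the
corollary. Finally $c=1$ and all $I_v(f_v)=1$. \qed

\section{Eisenstein series with a regular component}

In this section we prove Proposition \ref{SW}. Over number fields it is contained in
the work of Kudla and Rallis \cite{KR}. The use of a test function with regular
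support at one place, as in \cite{K}, makes regularisation unnecessary.

We first recall some facts about a nonsingular ternary form $T$ over $k$ or $F$. It
is an orthogonal sum $uN_M\perp\langle u'\rangle$, where $N_M$ is the norm form of an
\'etale quadratic algebra $M$. The only nondegenerate quaternary form of trivial
discriminant containing it is $uN_M\perp u'N_M$. As reduced norms are surjective,
$T$ is represented by the norm form of exactly one quaternion algebra $D_T$, and $T$
is similar to the restriction of $\nu$ to the elements of trace zero. For $D=D_T$ the
map $Q$ is smooth along $Q^{-1}(T)$. This fibre is a principal homogeneous space under
$SO(D)$: the group is transitive on embeddings of the binary summand, and the
stabiliser $SO(N_M)$ acts simply transitively on the vectors of norm $u'$ in the
complement.

We now work over $k$. Let $\eta$ be a compactly supported locally constant function on
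the nonsingular forms. Let $[\eta]$ be the element of $C_c^\infty(N_P)$ which acts by
$\eta(T)$ in the character $\psi_T=\psi(\langle\cdot,T\rangle)$. It acts on $\cS(D_K)$
as multiplication by $\eta\circ Q$.

For $\Phi\in I(s)$ the function $[\eta]\Phi$ is supported in $PwN_P$. Indeed, if
$g\notin PwN_P$, then $\Lambda_0g$ projects to a proper subspace $Y$ of $K\oplus0$. The
function $b\mapsto\Phi(gn(b))$ is invariant under translation by the $b$ vanishing on
$Y\times Y$, and the annihilator $\Sym^2Y$ of these consists of singular forms.

We can therefore define, for any $\eta$ with $\eta(T)=1$,
$$J_T(\Phi)=\int_{N_P}([\eta]\Phi)(wn(b))\,\psi_T(-b)\,db .$$
The integrand has compact support, so $J_T$ is a polynomial in $q^{\pm s}$ along flat
sections. For large $\re s$ one may omit $[\eta]$. The same argument shows that $J_T$
spans the $\psi_T$-equivariant linear forms on $I(s)$. Fourier inversion gives
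\begin{equation}\label{density}
J_T(\Phi_\varphi)=\epsilon(D)\int_{Q^{-1}(T)}\varphi(x)\,\frac{dx}{dQ},
\end{equation}
which is zero unless $D=D_T$.

\begin{lemma}\label{count}
Let $\psi$ and $\Phi_s$ be standard. If $T$ is integral and $\disc T$ is a unit, then
$J_T(\Phi_s)=\xi_v(s)^{-1}$. If $T=N_M\perp\langle\varpi\rangle$ with $M$ the
unramified quadratic field extension, then $J_T(\Phi_s)=(1-q^{-2s})\,\xi_v(s)^{-1}$.
\end{lemma}

\begin{proof}
It suffices to take $2s+2=m$, a large integer. Then
$$\Phi_s(wn(b))=\operatorname{vol}\{y\in\cO^3\mid by\in\cO^3\}^m
=\Bigl(\int_{\cO^3\times\cO^3}\psi({}^txby)\,dx\,dy\Bigr)^m .$$
So $J_T(\Phi_s)$ is the density of representations of $T$ by the split unimodular
lattice of rank $2m$. In both cases a representation consists of three vectors which
are independent modulo $\varpi$. By Hensel's lemma the density is $q^{6-6m}$ times the
number of such solutions modulo $\varpi$.

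In the first case we count hyperbolic pairs, and then vectors of a given nonzero norm
in the complement. This gives $(1-q^{-m})(1+q^{1-m})\cdot(1-q^{1-m})$. In the second
case we count embeddings of the anisotropic plane, and then nonzero isotropic vectors
in the complement. This gives $(1-q^{-m})(1-q^{1-m})\cdot(1+q^{1-m})(1-q^{2-m})$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{SW}.}
(a) The representation $I(0)$ of $Sp_6(k)$ is admissible, and it is unitary for the
norm $\int_{N_P}|\Phi(wn)|^2dn$. The singular forms have measure zero, and
$T\mapsto J_T(\Phi)$ is the Fourier transform of $\Phi(wn(\cdot))$. Hence the $J_T$
separate the vectors of $I(0)$, and the vectors $[\eta]\Phi$ are dense. By
\eqref{density} and the smoothness of $Q$, each $[\eta]\Phi$ is a sum of two vectors
$\Phi_\varphi$ with $\varphi$ regular, one for each $D$. So the span in question is a
dense subrepresentation. By admissibility it is all of $I(0)$.

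(b) By linearity and equivariance we may assume that $\varphi_{v_0}$ is regular, say
$\varphi_{v_0}=[\eta]\varphi_{v_0}$. Extend $\otimes\Phi_{\varphi_v}$ to a flat section
and apply $[\eta]$ at $v_0$; this is $\Phi_s$. It is fixed by an open subgroup
independent of $s$. By weak approximation it is enough to consider $g$ and $h$ with
trivial component at $v_0$.

For such $g$, the operator $[\eta]$ kills the singular Fourier coefficients of
$\Eis(g,\Phi_s)$ along $N_P$. Only the open cell contributes to the others, so
$$\Eis(g,\Phi_s)=\sum_{T\ \text{nonsingular}}\ \prod_vJ_T(g_v\Phi_{s,v}).$$
As $[N_P]$ is compact, only a finite set of $T$ occurs, independent of $s$. By Lemma
\ref{count} each product is meromorphic, and it converges absolutely near $s=0$. By
\eqref{density} it vanishes at $s=0$ unless the $D_v$ are the completions of $D_T$.
This proves the last assertion.

Suppose that the $D_v$ come from $D$. Only vectors $x$ with $Q(x)$ nonsingular
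contribute to $\theta(g,h'h)$, and $Q(x)$ lies in a finite set independent of $h'$.
Each fibre is a closed principal homogeneous space under $SO(D)$, so the support in
$h'$ is compact. The form $dx/dQ$ is an invariant volume form defined over $F$, and so
gives the Tamagawa measure. By \eqref{density} and $\prod\epsilon(D_v)=1$, the
integral of the terms with $Q(x)=T$ is $\prod_vJ_T(g_v\Phi_{\varphi_v})$. \qed

\section{Shimizu's lifting in arbitrary characteristic}

In this section we prove Proposition \ref{Sh}. Over number fields Waldspurger \cite{W}
normalised Shimizu's lifting \cite{S} by the Siegel--Weil formula for a ternary space.
We replace that step by a local calculation of a trace. Both parts of the proposition
are products over the fields in $E$. So we let $K$ be a local field with additive
character $\psi$, and $B$ any quaternion algebra over $K$, with $\tau=\pi^B$.

For a matrix coefficient $\phi$ of $\tau$, the function
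\begin{equation}\label{Wphi}
W_\varphi(g)=\int_{\nu(h)=1/\det g}\Omega(g,(1,h))\varphi(1)\,\phi(h)\,d^1h
\end{equation}
lies in the $\psi$-Whittaker model of $\pi^\vee$. For a division algebra this is the
construction of the correspondence in \cite[\S4]{JL}. For split $B$, the Mellin
transforms of
$$W_\varphi(a(y))=|y|\int_{\nu(x)=y}\varphi(x)\phi(x/y)\,d^1x$$
are the zeta integrals of \cite[Theorem 13.1]{JL} for the twists of $\pi^\vee$. They
are polynomial multiples of the $L$-factors, so the function lies in the Kirillov
model. Their functional equation says that the map sending $\varphi$ to this function
commutes with $w$.

Thus the matrix coefficients of $A(W,\varphi)$ are the invariant pairings
$\int_{K^\times}W(a(y))W_\varphi(a(y))\,d^\times y$, and $A$ is $SL_2(K)$-invariant. A
change of variables for $g=a(\nu h)$ then shows that
\begin{equation}\label{equiv}
A\bigl(\pi(g)W,\Omega(g,(h,1))\varphi\bigr)=\tau(h)A(W,\varphi).
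\end{equation}
So the first formula of Proposition \ref{Sh}(a) reduces to the following.

\begin{lemma}\label{trace}
The trace of $A(W,\varphi)$ equals
$\cB(W,\varphi)=\int_{N\bs SL_2(K)}W(g)\,\Omega(g)\varphi(1)\,dg$.
\end{lemma}

\begin{proof}
The measure on $N\bs SL_2$ is the additive measure on the bottom row, so
\begin{equation}\label{B}
\cB(W,\varphi)=\epsilon(B)\int_{K^\times}\!\int_KW(m(t)wn(b))
\int_B\varphi(x)\psi(b\,\nu x+t\tr x)\,dx\,db\,d^\times t .
\end{equation}
Let $Y=K\cup\{\nu=0\}\subset B$. We first assume that the support of $\varphi$ does
not meet $Y$.

Let $B$ be split. Both sides are invariant under conjugation of $\varphi$. So we may
assume that the lower left entry $x_{21}$ has constant nonzero absolute value on the
support. We use the Bessel function $j$ of $\pi$ (cf.\ \cite{So}). For $g$ in the open
Bruhat cell and $|b|$ large, $W(gn(b))$ does not change when $b$ is multiplied by an
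element close to $1$. So the following integral, taken over a large ball, does not
depend on the ball, locally uniformly in $g$ and $y\in K^\times$. By the uniqueness of
Whittaker functionals there is a locally constant function $j$ with
\begin{equation}\label{j}
\int W(gn(b))\psi(by)\,db=|y|^{-1}j(g\,a(y)^{-1})\,W(a(y)),
\end{equation}
and $j(n(b)gn(b'))=\psi(-b-b')j(g)$. Hence
$$\cB(W,\varphi)=\int_{K^\times}\!\int_BW(a(\nu x))\varphi(x)\,
\psi(t\tr x)\,j\bigl(m(t)w\,a(\nu x)^{-1}\bigr)\frac{dx}{|\nu x|}\,d^\times t .$$
On the other hand, Fourier inversion in \eqref{j} gives
$W'(g)=\int j(g\,a(y)^{-1})W'(a(y))\,d^\times y$ whenever $W'(a(\cdot))$ lies in
$C_c^\infty(K^\times)$. This determines the kernel of the finite rank operator
$A(W,\varphi)$ on the Kirillov model $L^2(K^\times)$. Integrating it over the diagonal,
$$\tr A(W,\varphi)=\int_{K^\times}\!\int_BW(a(\nu x))\varphi(x)\,
j\Bigl(a(y)\frac{x}{\nu x}a(y)^{-1}\Bigr)\frac{dx}{|\nu x|}\,d^\times y .$$
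By the Bruhat decomposition the two integrands agree under $t=-y/x_{21}$.

Let $B$ be a division algebra. The map $(\tr,\nu)$ is a submersion away from the
scalars, in every characteristic. So there is a test function on $M_2(K)$, supported
on matrices with irreducible characteristic polynomial, with the same push-forward to
$K^2$ as $\varphi\,dx$. Passing to it changes the sign of \eqref{B}. It also changes
the sign of the trace, because characters are locally integrable and those of $\pi$ and
$\tau$ are opposite on regular elliptic elements \cite[\S\S7, 15]{JL}. This includes the
case $\tau=0$.

For general $\varphi$, the difference of the two sides is a distribution $\Delta_W$
supported on $Y$, and $W\mapsto\Delta_W$ is $SL_2(K)$-equivariant. Suppose that
$W(a(\cdot))\in C_c^\infty(K^\times)$. By equivariance under $N$, the support of
$\Delta_W$ avoids $\{\nu=0\}$, so it lies on the line $K$. The Fourier transform of
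$\Delta_W$ is then invariant under translation by a hyperplane. By equivariance under
$w$ it is also supported on $Y$, which contains no affine hyperplane. Hence
$\Delta_W=0$. These $W$ and their translates by $w$ span $\pi$
\cite[Proposition 2.9]{JL}, and the lemma follows.
\end{proof}

For standard data $A(W,\varphi)$ is a multiple of $e^\circ$, and its trace is
$$\cB(W,\varphi)=\zeta_K(2)^{-1}\sum_{n\ge0}W(m(\varpi_K^n))=\zeta_K(2)^{-2}L(1,\pi,\Ad).$$
This completes the proof of part (a).

\medskip
\noindent{\bf Proof of Proposition \ref{Sh}(b).}
We may assume that $E$ is a field and $B$ a quaternion algebra over it. The function
$\theta_f(h_1,h_2)$ is cuspidal in $h_2$. This needs proof only for split $B$. In that
case a partial Fourier transform makes $SL_2$ act linearly on $M_2$, and makes the
unipotent subgroup in the variable $h_2$ act through the determinant. The constant term
is then a sum over matrices of rank at most one. Their stabilisers in $SL_2$ are
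conjugates of $N$ or the whole group, so the sum is orthogonal to $f$.

It therefore suffices to integrate $\theta_f$ against a vector $u$ in an irreducible
space $\Sigma$ of cusp forms on $B^\times$ with the central character of $\Pi$. If $B$
is a division algebra, $\Sigma$ may be one-dimensional. By \eqref{equiv} we may take
$h_1=1$. Interchanging the integrations,
\begin{gather*}
\int_{[PB^\times]}\theta_f(1,h)u(h)\,dh=\int_{[PGL_2]}f(g)\Theta(g)\,dg,\\
\Theta(g)=\int_{[B^1]}\theta(g,(1,h'h))\,u(h'h)\,dh'\qquad(\nu(h)=1/\det g).
\end{gather*}
The $\psi$-Whittaker function of $\Theta$ is the adelic integral \eqref{Wphi} with $u$
in place of $\phi$. As $\varphi$ is invariant under conjugation by a compact open
subgroup fixing $u$, we can average $u$ on the left over that subgroup. This turns $u$
into a matrix coefficient.

An automorphic function with vanishing Whittaker function is invariant under
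$N(\A_E)$, hence under $SL_2(\A_E)$, and so is orthogonal to $f$. If $\Sigma$ is
one-dimensional, the Whittaker function of $\Theta$ has Hecke eigenvalue of absolute
value $q_v+1$ at a good place $v$. The eigenvalue of $f$ has absolute value at most
$2q_v^{1/2}$, so the integral vanishes. Otherwise $\Sigma$ is the transfer of a cuspidal
representation $\Pi'$, and we may replace $\Theta$ by the form in $\overline{\Pi'}$ with
the same Whittaker function. The integral vanishes unless $\Pi'=\Pi$.

For $\Pi'=\Pi$ we use the Rankin--Selberg formula \cite[\S4]{JS}. It says that if
$f'\in\overline\Pi$ has Whittaker function $\prod W'_v$, standard outside $S$, then
$$\frac1{\operatorname{vol}[PGL_2]}\int_{[PGL_2]}ff'
=\frac{L^S(1,\Pi,\Ad)}{\zeta_E^S(2)}\prod_{v\in S}\int_{E_v^\times}W_v(a(y))W'_v(a(y))\,d^\times y .$$
The volume is $2$. The integrals on the right are the matrix coefficients of the
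$A(W_v,\varphi_v)$, and for $v\notin S$ the function \eqref{Wphi} has value
$\zeta_{E_v}(2)^{-1}$ at the identity. This gives the stated operator. \qed

\section{Root numbers and local invariant forms}

Let $k$ be a local field of characteristic $3$ or $2$, and let $K=k^{1/3}$ or
$K=k\oplus k^{1/2}$ accordingly. For \'etale algebras, the relation between invariant
linear forms and root numbers is due to Prasad \cite{P} and to Prasad and Schulze-Pillot
\cite{PSP}. Gan \cite{Gan} gave a proof based on the action of the intertwining operator
on $I(0)$. We combine that idea with a global argument.

\begin{theorem}\label{eps}
Let $\pi$ be an irreducible tempered representation of $GL_2(K)$ with central character
trivial on $k^\times$, and let $D$ be the quaternion division algebra over $k$.

{\rm(a)} $\pi^D$ has a nonzero $D^\times$-invariant linear form if and only if
$\epsilon_3(\pi)=-1$.

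{\rm(b)} If $\epsilon_3(\pi)=1$, then $\pi$ has a nonzero $GL_2(k)$-invariant linear
form. For supercuspidal $\pi$ the converse holds.
\end{theorem}

The proof rests on the following lemma, which does not assume that the central value is
nonzero.

\begin{lemma}\label{parity}
Let $E$ be as in \eqref{insep}, and for each $v$ let $D_v$ be a quaternion algebra with
$\cI^{D_v}\ne0$ on $\Pi_v^{D_v}$. Then $\prod_v\epsilon(D_v)=\prod_v\epsilon_3(\Pi_v)$.
\end{lemma}

\begin{proof}
Let $M(s):I(s)\to I(-s)$ be the standard local intertwining operator. By the uniqueness
of $J_T$ we have $J_T\circ M(s)=\gamma(T,s)J_T$. Equivariance shows that
$\gamma(T,s)|\disc T|^{2s}$ is constant on each orbit of the Levi subgroup of $P$. There
are two orbits, distinguished by $D_T$. We compare them by Lemma \ref{count}, using
$1-q^{2s}=-q^{2s}(1-q^{-2s})$. (A change of $\psi$ or of the basis only moves $T$ by a
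fixed element of the Levi subgroup.) It follows that a scalar multiple $M^*(s)$ of $M(s)$
satisfies
\begin{equation}\label{Mstar}
J_T\circ M^*(s)=\epsilon(D_T)\,|\disc T|^{-2s}J_T .
\end{equation}
For standard data $\xi_v(s)M^*(s)\Phi_s=\xi_v(-s)\Phi_{-s}$. As the $J_T$ separate the
vectors of $I(0)$, the operator $M^*(s)$ is holomorphic at $0$, and \eqref{density} gives
$M^*(0)\Phi_\varphi=\epsilon(D)\Phi_\varphi$.

Choose data for the family $(D_v)$ as in Section 2, with all $Z_v$ nonzero at $s=0$.
Let $\Phi'_{-s}$ be $M^*(s)\Phi_{s,v}$ at $v\in S$, and standard elsewhere. Since $M^*(s)$
commutes with $[\eta]$ and with translations, the Eisenstein series of $\Phi'_{-s}$ is also
given by its nonsingular Fourier coefficients, as in Section 3. By \eqref{Mstar} and the
product formulas for $\epsilon(D_T)$ and $|\disc T|$,
$$\xi^S(-s)\Eis(g,\Phi'_{-s})=\xi^S(s)\Eis(g,\Phi_s).$$
Inserting this in \eqref{euler}, we see that
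$L_3^S(\frac12+s,\Pi)/L_3^S(\frac12-s,\Pi)$ tends to $\prod\epsilon(D_v)$ as $s\to0$.

On the other hand, $\Pi$ corresponds to Galois representations compatibly with the local
correspondence at all places \cite{L}. So $L_3$ has a functional equation, whose sign is
$\prod\epsilon_3(\Pi_v)$ by the product formula \cite{La}. The limit above is this sign.
\end{proof}

We also need the following case of a theorem of Gan and Lomel\'{\i}
\cite[Theorem 1.1]{GL}. Let $B$ be a quaternion algebra over a function field, $S_0$ a
nonempty finite set of places outside which $B$ is split, and $\omega$ a unitary id\`ele
class character. For $v\in S_0$ let $\tau_v$ be an irreducible representation of
$B_v^\times$ with central character $\omega_v$, supercuspidal if $B_v$ is split. Then the
$\tau_v$ are components of a cuspidal representation with central character $\omega$, all
of whose other components are constituents of principal series.

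\medskip
\noindent{\bf Proof of Theorem \ref{eps}.}
Put $\epsilon'(\pi)=-1$ if $\pi^D$ has a nonzero $D^\times$-invariant form, and
$\epsilon'(\pi)=1$ otherwise. As $k^\times\bs D^\times$ is compact, $\epsilon'(\pi)=-1$
means that $\cI^D\ne0$. By \eqref{exists}, $\epsilon'(\pi)=1$ implies that $\cI$ is nonzero
for the split algebra. So Lemma \ref{parity} gives
\begin{equation}\label{prod}
\prod_v\epsilon'(\Pi_v)=\prod_v\epsilon_3(\Pi_v)
\end{equation}
for every cuspidal $\Pi$. We show that $\epsilon'=\epsilon_3$. Write $k=F_{v_0}$ with $F$ a
rational function field.

Let $S_n$ be the $n$-dimensional irreducible representation of the Deligne $SL_2$. We use
that $\rho\oplus\rho^\vee$ has root number $\det\rho(-1)$. We also use that, for $\mu^2=1$,
the root number of $\mu\otimes S_4$ is $-1$ exactly when $\mu=1$. In characteristic two the
same holds for $\mu\otimes S_2$. Viewed as a character of the Weil group of $k$, a character
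$\mu$ of $(k^{1/p})^\times$ is $t\mapsto\mu(t^{1/p})$, so its $p$-th power is
$\mu|_{k^\times}$.

Let $p=3$. Twisting $\pi$ by its central character changes neither sign and makes the
central character trivial. If $\pi$ is induced from $(\mu,\mu^{-1})$, then $\pi^D=0$ and
$\Sym^3\sigma=\rho\oplus\rho^\vee$ with $\rho=\mu^3\oplus\mu$. So both signs are $1$. If
$\pi$ is the Steinberg representation twisted by $\mu$, then $\pi^D=\mu\circ\nu$ and
$\Sym^3\sigma=\mu\otimes S_4$. So both signs are $-1$ exactly when $\mu=1$. A supercuspidal
$\pi$ is the only supercuspidal component of some $\Pi$ with trivial central character, and
\eqref{prod} gives the claim.

Let $p=2$, $K'=k^{1/2}$ and $\pi=\pi_1\otimes\pi_2$, and let $\omega_2$ be the central
character of $\pi_2$. If $\pi_1$ is a principal series, then $\pi^D=0$ and \eqref{rho} has
the form $\rho\oplus\rho^\vee$. So both signs are $1$.

Now let $\pi_1$ be a discrete series. The field $K'$ embeds in $D$, and $D^\times$ acts
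transitively on $\mathbb P^1(K')$ with stabiliser $K'^\times$. An element $x\in K'^\times$
acts with both eigenvalues equal to $x$. Hence, for an induced representation $\pi_2'$ with
central character $\omega_2$, the $D^\times$-invariants of $\pi_1^D\otimes\pi_2'$ are the
$\omega_2^{-1}$-eigenspace of $K'^\times$ in $\pi_1^D$. There are four cases. Whenever we
globalise, we extend $\omega_2$ to a unitary id\`ele class character of $F^{1/2}$, and give
the first factor the inverse of its restriction as central character.

\emph{$\pi_1$ is the Steinberg representation twisted by $\chi$, and $\pi_2$ is not
supercuspidal.} Put $\mu(x)=\chi(x^2)\omega_2(x)$, a character of $K'^\times$ with
$\mu^2=1$. If $\pi_2$ is a principal series, \eqref{rho} is
$(\mu\otimes S_2)\oplus\rho\oplus\rho^\vee$, and both signs are $-1$ exactly when $\mu=1$.
If $\pi_2$ is a twisted Steinberg representation, \eqref{rho} is $\mu\otimes(S_4\oplus S_2)$,
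with root number $1$. The invariant that exists for $\mu=1$ comes from the one-dimensional
constituent of $\pi_2'$, so $\epsilon'=1$ as well.

\emph{Both factors are supercuspidal.} Globalise both with $S_0=\{v_0\}$ and apply
\eqref{prod}. All the other places are covered by the previous cases.

\emph{Only $\pi_1$ is supercuspidal.} Here $\dim\pi_1^D>1$, so a one-dimensional constituent
of $\pi_2'$ contributes no invariants, and $\epsilon'$ depends only on $\pi_1$ and
$\omega_2$. So does $\epsilon_3$, which equals the root number of $\sigma_1\otimes\omega_2$.
Choose a second place $v_1$ and prescribe supercuspidal representations there. Globalise the
first factor with $S_0=\{v_0,v_1\}$ and the second with $S_0=\{v_1\}$, and apply
\eqref{prod}.

\emph{Only $\pi_2$ is supercuspidal.} Globalise $\pi_1^D$ on the quaternion algebra ramified
at $v_0$ and $v_1$, with a component of dimension greater than one at $v_1$, and transfer to
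$GL_2$. Globalise $\pi_2$ with $S_0=\{v_0,v_1\}$, and apply \eqref{prod}.

This proves (a) and the first half of (b). Finally, let $\pi$ be supercuspidal with an
invariant form $\ell\ne0$. By Schur orthogonality, $\ell(u)$ is a nonzero multiple of
$\int_{PGL_2(K)}\ell(gu')\langle u,gu'\rangle\,dg$ for any fixed $u'\neq0$. Integrating first
over $PGL_2(k)$ shows that $\cI\ne0$ for the split algebra. Up to the twist made above, $\pi$
is a component of a cuspidal representation. So Lemma \ref{parity} excludes that $\cI\ne0$
for both algebras. Hence $\epsilon_3(\pi)=\epsilon'(\pi)=1$. \qed

\medskip
We have seen that $\cI^{D_v}\ne0$ when $\epsilon(D_v)=\epsilon_3(\Pi_v)$. If
$L_3(\frac12,\Pi)\ne0$, the argument of Section 2 shows that these $D_v$ are the completions
of the unique algebra with nonzero period. This completes the proof of Theorem
\ref{formula}.

\end{document}
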